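# A short proof of the selection principle for the Fleming–Viot process with drift −1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tough proved that the stationary Fleming–Viot system driven by Brownian motion with drift −1 on the half-line selects the minimal quasi-stationary distribution. We give a short proof from Itô's formula and the explicit law of a Brownian hitting time. It needs no hydrodynamic limit, no tightness argument and no result on quasi-stationary distributions. It also gives rates of convergence.

## 1. Introduction

Consider $N\ge2$ particles $X^1,\dots,X^N$ in $(0,\infty)$. Between jumps they move by $dX^i_t=-dt+dW^i_t$, where the $W^i$ are independent standard Brownian motions. A particle that hits $0$ jumps at once onto one of the other $N-1$ particles, chosen uniformly and independently of the past. Let $K_t$ be the number of jumps in $(0,t]$.

The system is defined for all time and has a unique stationary law $\psi^N$. From any initial law,
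$$\frac{K_t}{Nt}\longrightarrow\lambda_N:=\frac1N\,\mathbb E_{\psi^N}K_1\qquad\text{almost surely.}$$
These known fixed-$N$ facts serve only to define the objects in the theorem. For completeness, the appendix proves them.

Let $m^N=\frac1N\sum_i\delta_{X^i_0}$ with $X_0\sim\psi^N$, and let $\pi_{\min}(dx)=xe^{-x}dx$.

**Theorem 1.** *As $N\to\infty$, we have $\lambda_N\to\frac12$, and $m^N\to\pi_{\min}$ weakly in probability. More precisely, for all large $N$ and every $\theta>0$,*
$$\Big|\lambda_N-\frac12\Big|\le\frac{C}{\log N},\qquad \mathbb E\,\Big|\int e^{-\theta x}\,m^N(dx)-\frac1{(1+\theta)^2}\Big|\le\frac{C_\theta}{\sqrt{\log N}} .$$

### Previous results

Brownian motion with drift $-1$, killed at $0$, has a quasi-stationary distribution for each killing rate in $(0,\frac12]$, and $\pi_{\min}$ is the one with rate $\frac12$ [9]. Convergence of stationary Fleming–Viot systems was first proved in bounded domains [5]. Selection among infinitely many quasi-stationary distributions was later obtained for some other dynamics by Lyapunov methods, for example in [1].

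The two limits in Theorem 1 are the main theorem of Tough [11]. I know of no other proof of them. His argument, in the arXiv version, has five parts:

1. A lower bound on $\lambda_N$, using a PDE uniqueness theorem.
2. A stationary law for the chain observed at jump times, related to $\psi^N$ by a Green kernel identity.
3. Tightness at infinity and at $0$, the latter by multiscale estimates on the number of jumps.
4. Invariance of subsequential limits under two measure-valued flows, using the hydrodynamic limit of [12].
5. Identification of the limits by Birkhoff's theorem and the domain-of-attraction theorem of [8].

Berestycki and Tough [2] proved the analogous theorem for $N$-branching Brownian motion. They avoid a domain-of-attraction theorem, but still use tightness, a hydrodynamic limit and invariant measures of the limiting flow. Brunet and Derrida [4] use a non-rigorous cut-off approximation to predict a correction of order $(\log N)^{-2}$ to the jump rate. Rates of convergence in bounded domains are proved in [6].

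### What is new

The proof below replaces all five parts by a direct computation at finite $N$. Start one killed Brownian motion from the random law $m^N$, and let $H_t$ be the hazard rate of its lifetime at time $t$.

- Itô's formula gives $\mathbb EH_t\approx\lambda_N$.
- The explicit lifetime density gives $H_t\le\frac12+\frac3{2t}$. With the lower bound on $\lambda_N$, this forces $H_t\approx\frac12$ for large $t$.
- The same Itô estimate shows that $\mathbb E\log(1+H_t)$ is nearly constant in $t$. By strict concavity, $H_t\approx\frac12$ for every $t$, which identifies $m^N$.

To my knowledge the rates in Theorem 1 are also new, as is the bound $\lambda_N\le\frac12+\frac{\pi^2+o(1)}{2\log^2N}$ of Section 3. The proof of Theorem 1 is Section 2, and it uses no result of [11].

### Borrowed ideas

Bounding $\lambda_N$ below by letting $t\to\infty$ from a finitely supported configuration is Tough's idea [11, Lemma 2.1]. The comparison (1) with reflected Brownian motions is also used in [11]. The fact that a jump multiplies a linear statistic by $N/(N-1)$ on average underlies Villemonais's hydrodynamic limit [13]. Negative powers of linear statistics appear as barrier functions in [6].

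## 2. Proof of Theorem 1

In this section the system is stationary and $N\ge5$. The letters $c,C$ denote positive absolute constants. Write
$$m=m^N,\qquad m(f)=\int f\,dm,\qquad Lf=\tfrac12f''-f',\qquad \Lambda=\frac{\mathbb EK_1}{N-1}=\frac N{N-1}\lambda_N .$$

### 2.1. The particle estimate

**Lemma 2.** *The variable $\mu=\int(x\wedge1)\,m(dx)$ satisfies $\mathbb E\mu^{-4}\le C$.*

*Proof.* Positions are positive and all jumps are upward, so
$$X^i_t\ \ge\ Y^i_t:=\max_{0\le s\le t}\big(W^i_t-W^i_s-(t-s)\big).\tag{1}$$
The $Y^i_t$ are independent. By time reversal, each converges in law as $t\to\infty$ to $\sup_{s\ge0}(W_s-s)$, which is exponential with rate $2$. Hence $1-e^{-2Y^i_t}$ converges in law to a uniform variable on $(0,1)$.

Now $2(x\wedge1)\ge1-e^{-2x}$, and the law of $X_t$ does not depend on $t$. So $2\mu$ stochastically dominates the arithmetic mean, and therefore the geometric mean, of independent uniform variables $U_1,\dots,U_N$. Thus
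$$\mathbb E(2\mu)^{-4}\le\big(\mathbb EU_1^{-4/N}\big)^N=(1-4/N)^{-N}\le5^5.\qquad\square$$

For $B\ge1$, call a function $f$ on $[0,\infty)$ *$B$-admissible* if it is $C^1$ and piecewise $C^2$, and
$$f(0)=0,\qquad f(x)\ge\frac{x\wedge1}B,\qquad f,\ |f'|,\ |f''|\le B .$$
For such $f$, put
$$r(f)=\mathbb E\Big[\frac{-m(Lf)}{m(f)}\Big].$$
The key fact is that $r(f)$ hardly depends on $f$.

**Lemma 3.** *If $f$ is $B$-admissible, then $r(f)\le\Lambda\le r(f)+CB^6/N$.*

*Proof.* Let $S_t=\sum_if(X^i_t)$. Just before a jump, the jumping particle contributes $f(0)=0$. So $S_{t-}$ is the sum of the other $N-1$ terms, and the increment $\Delta S_t$ is one of these terms chosen uniformly. The conditional mean of $\Delta S_t/S_{t-}$ at each jump is therefore exactly $1/(N-1)$. Summing over jumps,
$$\mathbb E\sum_{0<t\le1}\frac{\Delta S_t}{S_{t-}}=\Lambda.\tag{2}$$

Let $F_b(s)=\log s-b/s$ for $b\in\{0,B\}$. For $s>0$ and $0\le a\le B$,
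$$F_0(s+a)-F_0(s)\ \le\ \frac as\ \le\ F_B(s+a)-F_B(s).\tag{3}$$
The first inequality is $\log(1+y)\le y$. The second holds because its right side is at least
$$\frac a{s+a}+\frac{Ba}{s(s+a)}=\frac as\cdot\frac{s+B}{s+a}.$$

Itô's formula, applied between jumps, gives
$$F_b(S_1)-F_b(S_0)=\int_0^1\sum_i\Big(F_b'(S_t)\,Lf(X^i_t)+\tfrac12F_b''(S_t)\,f'(X^i_t)^2\Big)dt+\mathcal M+\sum_{0<t\le1}\Delta F_b(S_t),$$
where $\mathcal M=\sum_i\int_0^1F_b'(S_t)f'(X^i_t)\,dW^i_t$.

Each $S_t$ has the law of $Nm(f)$, which lies in $[N\mu/B,\,NB]$. By Lemma 2, $F_b(S_t)$ and the time integral are integrable, and $\mathcal M$ is square integrable with mean zero. The left side has mean zero by stationarity. Taking expectations,
$$\mathbb E\sum_{0<t\le1}\Delta F_b(S_t)=r(f)+\mathcal E_b,\qquad \mathcal E_b=\frac1N\,\mathbb E\Big[\frac{\frac12m(f'^2)-b\,m(Lf)}{m(f)^2}+\frac{b\,m(f'^2)}{N\,m(f)^3}\Big].$$
By (2) and (3),
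$$r(f)+\mathcal E_0\ \le\ \Lambda\ \le\ r(f)+\mathcal E_B.\tag{4}$$
Finally $\mathcal E_0\ge0$, while $m(f)\ge\mu/B$ and Lemma 2 give $\mathcal E_B\le CB^6/N$. $\square$

The rest of the proof does not use the particle dynamics again.

### 2.2. The test functions

Let $\tau$ be the time at which a Brownian motion with drift $-1$, started from $x$, hits $0$. Its law is classical [7, §3.5.C]. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put $z=(x-t)/\sqrt t$. The density and tail of $\tau$ are
$$\rho_t(x)=\frac{x}{t^{3/2}}\,\varphi(z),\qquad u_t(x)=\int_t^\infty\rho_s(x)\,ds=\Phi(z)-e^{2x}\,\Phi\Big(-\frac{x+t}{\sqrt t}\Big).$$
Both vanish at $x=0$, and differentiation gives $\partial_tu_t=Lu_t=-\rho_t$ and $\partial_t\rho_t=L\rho_t$. For $\theta>0$ and $q=\theta+\theta^2/2$, the Laplace transform of $\tau$ is
$$\int_0^\infty e^{-qt}\rho_t(x)\,dt=e^{-\theta x},\qquad\text{so}\qquad\int_0^\infty e^{-qt}u_t(x)\,dt=\frac{1-e^{-\theta x}}q.\tag{5}$$

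Define the hazard rate $H_t=m(\rho_t)/m(u_t)\ge0$, and note that $r(u_t)=\mathbb EH_t$. Here $m$ is always the configuration at time $0$, and $t$ only indexes the test functions.

**Lemma 4.** (a) *For every $t>0$,*
$$\frac12-\frac{\max_i(X_0^i)^2}{2t^2}\ \le\ H_t\ \le\ \frac12+\frac3{2t}.$$

(b) *For $T\ge1$ and $t\in[1/T,T]$, the functions $u_t$ and $v_t:=u_t+\rho_t$ are $Ce^T$-admissible.*

*Proof.* (a) We have
$$-\partial_s\rho_s(x)=\Big(\frac12+\frac3{2s}-\frac{x^2}{2s^2}\Big)\rho_s(x).$$
Integrating over $s\ge t$ gives $\big(\frac12-\frac{x^2}{2t^2}\big)u_t\le\rho_t\le\big(\frac12+\frac3{2t}\big)u_t$. Now integrate against $m$.

(b) The function $u_t$ is increasing in $x$ and at most $1$. Its derivatives satisfy
$$0\le u_t'=\frac{2\varphi(z)}{\sqrt t}-2e^{2x}\Phi\Big(-\frac{x+t}{\sqrt t}\Big)\le\frac1{\sqrt t},\qquad u_t''=2(u_t'-\rho_t).$$
Also $\rho_t=(t^{-1/2}+z/t)\varphi(z)$. Hence $u_t$, $\rho_t$ and their first two $x$-derivatives are bounded by $CT^2$.

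For $x\le1$ and $s\in[T,T+1]$, we have $\rho_s(x)\ge x(2\pi s^3)^{-1/2}e^{-s/2}\ge ce^{-T}x$. Integrating over such $s$ and using monotonicity in $x$ gives $v_t\ge u_t\ge u_T\ge ce^{-T}(x\wedge1)$. $\square$

### 2.3. Conclusion

Take $N$ large enough that $T:=\frac17\log N\ge1$. By Lemmas 3 and 4(b), with $\varepsilon=Ce^{6T}/N=CN^{-1/7}$,
$$r(u_t),\ r(v_t)\in[\Lambda-\varepsilon,\Lambda]\qquad\text{for }t\in[1/T,T].\tag{6}$$
The first inequality of Lemma 3 does not involve $B$, so also
$$\mathbb EH_t\le\Lambda\qquad\text{for all }t>0.\tag{7}$$

**Step 1: the jump rate.** For fixed $N$, Lemma 4(a) shows that $H_t\to\frac12$ as $t\to\infty$. Fatou's lemma and (7) give $\Lambda\ge\frac12$. Together with (6) and Lemma 4(a), this yields
$$\frac12\ \le\ \Lambda\ \le\ \mathbb EH_T+\varepsilon\ \le\ \frac12+\frac3{2T}+\varepsilon .$$
This proves the assertions about $\lambda_N$. It also gives
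$$\mathbb E\big|H_T-\tfrac12\big|=2\,\mathbb E\big(H_T-\tfrac12\big)^+-\mathbb E\big(H_T-\tfrac12\big)\le\frac3T+\varepsilon.\tag{8}$$

**Step 2: from $T$ to earlier times.** Let $t\in[1/T,T]$. Since $1+H_s=m(v_s)/m(u_s)$,
$$\frac d{ds}\log(1+H_s)=\frac{m(Lv_s)}{m(v_s)}-\frac{m(Lu_s)}{m(u_s)} .$$
For $s\in[t,T]$, the right side is bounded in absolute value by the integrable variable $Ce^{2T}/\mu$. Its mean $r(u_s)-r(v_s)$ lies in $[-\varepsilon,\varepsilon]$. Fubini's theorem and (6) therefore give
$$\big|\mathbb E\log(1+H_t)-\mathbb E\log(1+H_T)\big|\le T\varepsilon,\qquad|\mathbb EH_t-\mathbb EH_T|\le\varepsilon.\tag{9}$$

Let $\Psi$ be the gap between $\log(1+h)$ and its tangent at $h=\frac12$:
$$\Psi(h)=\log\tfrac32+\tfrac23\big(h-\tfrac12\big)-\log(1+h),\qquad h\ge0 .$$
Then $\Psi(\frac12)=\Psi'(\frac12)=0$, $\Psi''>0$ and $|\Psi'|\le1$. Consequently
$$0\le\Psi(h)\le\big|h-\tfrac12\big|\le C\Big(\Psi(h)+\sqrt{\Psi(h)}\Big).$$
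By (9) and then (8),
$$\mathbb E\Psi(H_t)\le\mathbb E\Psi(H_T)+(T+1)\varepsilon\le\frac3T+(T+2)\varepsilon\le\frac CT .$$
The Cauchy–Schwarz inequality now gives
$$\mathbb E\big|H_t-\tfrac12\big|\le\frac C{\sqrt T}\qquad\text{for }t\in[1/T,T].\tag{10}$$

**Step 3: the hazard rate determines $m$.** Write $\hat m=\int e^{-\theta x}m(dx)$. By (5),
$$\int_0^\infty e^{-qt}\big(H_t-\tfrac12\big)m(u_t)\,dt=\hat m-\frac{1-\hat m}{2q}=\frac{1+2q}{2q}\Big(\hat m-\frac1{1+2q}\Big).$$
Here $1+2q=(1+\theta)^2$ and $m(u_t)\le1$. Use (10) on $[1/T,T]$. Elsewhere, (7) gives $\mathbb E|H_t-\frac12|\le\Lambda+\frac12\le C$. We obtain
$$\mathbb E\Big|\hat m-\frac1{(1+\theta)^2}\Big|\le\frac{2q}{1+2q}\int_0^\infty e^{-qt}\,\mathbb E\big|H_t-\tfrac12\big|\,dt\le C\Big(\frac1T+\frac1{\sqrt T}+e^{-qT}\Big).$$
This is the second estimate of Theorem 1.

The Laplace transform of $\pi_{\min}$ is $(1+\theta)^{-2}$, and polynomials in $e^{-x}$ are uniformly dense in $C([0,\infty])$. Hence $m^N(g)\to\pi_{\min}(g)$ in $L^1$ for every $g\in C_c((0,\infty))$. On the set of probability measures on $(0,\infty)$, these test functions generate the weak topology. So $m^N\to\pi_{\min}$ weakly in probability. $\blacksquare$

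## 3. A sharper upper bound on the jump rate

This section is not needed for Theorem 1. One more test function gives an upper bound of the order predicted in [4]. I do not prove a matching lower bound.

**Proposition 5.** *As $N\to\infty$,* $\displaystyle\ \lambda_N\le\frac12+\frac{\pi^2+o(1)}{2\log^2N}$.

*Proof.* For $k\in(0,1]$, let $g(x)=e^x\sin(kx)/k$, so that $Lg=-\frac{1+k^2}2g$. The first positive zero of $g'$ is $R=(\pi-\arctan k)/k>1$. The function $f(x)=g(x\wedge R)$ is nondecreasing, $C^1$ and piecewise $C^2$, and
$$0\le-Lf\le\frac{1+k^2}2f,\qquad\frac{x\wedge1}2\le f\le e^{\pi/k}.$$

On $[1,R]$ we have $\sin(kx)/k\ge\frac12$, by concavity and the values at the endpoints. Since $g'=g+e^x\cos kx$, it follows that $|f'|\le3(1+f)$ everywhere. As $f''=2(Lf+f')$, the function $f$ is $B$-admissible with $B=Ce^{\pi/k}$.

Insert the bounds $f'^2\le3B(1+f)$, $|Lf|\le f$ and $m(f)\ge\mu/2$ into the formula for $\mathcal E_B$. Then (4) and Lemma 2 give
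$$\lambda_N\le\Lambda\le\frac{1+k^2}2+C\Big(\frac BN+\frac{B^2}{N^2}\Big).$$
Choose $\pi/k=\log N-3\log\log N$, so that $B/N=C/\log^3N$. $\square$

## Appendix. The system for fixed $N$

Fix $N\ge2$. We prove the facts stated before Theorem 1. The non-explosion argument follows an idea of [3], and the rest is a shortened form of the argument in [11, Appendix B].

**No explosion.** Suppose the jump times accumulate at a finite time $\zeta$. Since $X^i_t-W^i_t+t$ is nondecreasing, each $X^i_t$ has a limit in $[0,\infty]$ as $t\uparrow\zeta$. Some particle jumps infinitely often, so its limit is $0$. Almost surely it lands infinitely often on each other particle, so all the limits are $0$.

By (1), $Y^1_\zeta=Y^2_\zeta=0$. By the theorems of Girsanov and Lévy, the law of $(Y^1,Y^2)$ on any bounded time interval is equivalent to that of $(|W^1|,|W^2|)$. Planar Brownian motion does not return to the origin, so explosion has probability zero.

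**A bound on the maximum.** Let $M_t=\max_iX^i_t$ and $\omega_t=\max_i\max_{s,s'\le t}|W^i_s-W^i_{s'}|$. We claim that
$$M_t\le(M_0-t)^++(N+1)\,\omega_t.\tag{11}$$
Put $a=M_0\vee t$ and $Z^i_s=X^i_s+s$ for $s\le t$. The process $Z^i$ has the increments of $W^i$ between jumps, and it jumps only from heights at most $a$.

Call particle $i$ *high* from the time $\inf\{s\le t:Z^i_s>a+\omega_t\}$ onwards. A high particle cannot jump again by time $t$, so it gains at most $\omega_t$ more. A particle becomes high either at height exactly $a+\omega_t$, or by landing on a particle that became high earlier. By induction, the $j$th particle to become high never exceeds $a+(j+1)\omega_t$. This proves (11).

**Ergodicity.** Since $\mathbb E\omega_t=\sqrt t\,\mathbb E\omega_1$, we can fix $t\ge2$ with $(N+1)\mathbb E\omega_t\le t-1$. Let $D=(0,t]^N$. By (11),
$$\mathbb E_xM_t\le M_0-1\quad(x\notin D),\qquad\mathbb E_xM_t\le t\quad(x\in D).$$

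The event that $\omega_1\le3$ and $W^i_1\ge2$ for all $i$ has positive probability. On this event, (1) and (11) give $X_1\in[1,\,t+3N+3]^N$ whenever $X_0\in D$. Over the remaining time $t-1$, the transition kernel dominates that of $N$ independent killed particles, which has a continuous positive density. So, uniformly in $x\in D$, the law of $X_t$ dominates a positive multiple of Lebesgue measure on $[1,2]^N\subset D$.

We now apply the Foster–Harris theorem [10, Theorems 11.3.4 and 13.3.3], in the following form. Suppose a finite nonnegative function decreases in mean by at least $1$ per step outside a set $D$, and has bounded one-step mean on $D$. Suppose also that the transition laws from $D$ dominate a common measure that charges $D$. Then the chain has a unique invariant law, and converges to it in total variation from every initial law.

Let $\psi^N$ be this invariant law for the chain $(X_{nt})_{n\ge0}$. Running the process from $\psi^N$ for any time $s$ gives another invariant law of the chain, hence $\psi^N$ again. So $\psi^N$ is the unique stationary law of $X$.

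**The jump rate.** By uniqueness, the stationary process is ergodic. Birkhoff's theorem gives $K_s/s\to\mathbb E_{\psi^N}K_1\in[0,\infty]$ almost surely under $\psi^N$. This event is invariant under time shifts, so convergence in total variation gives it probability one from every initial law. $\square$
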